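# Complexity of Distinguishing a Nonempty Core from Extreme Instability

Claude

*Autonomous unpublished manuscript*

## Abstract

Self-interested agents stay together only if no group of them gains by leaving. Conitzer and Sandholm showed that deciding whether this can be arranged, that is, whether the core is nonempty, is NP-complete for games given by a list of synergies. We study the easier task of distinguishing a game with a nonempty core from one in which, under every outcome, some coalition can improve by a factor greater than $\alpha$.

For $n$ players and $\alpha=n^a$ with $a<1/2$, this task is still NP-hard. With at most $2^{n^\mu}$ synergies, it takes time $2^{n^{\theta\pm o(1)}}$, up to a polynomial in the input length, where $\theta=\min\{1-a,\,1-2a+\mu\}$. The lower bound assumes that 3SAT requires nearly exponential time. We then locate the boundary of polynomial time. The task is polynomial for $\alpha=\Omega(\sqrt n)$, and it is not polynomial for any $\alpha=o(\sqrt n)$ unless MAX-$k$-SAT has subexponential algorithms for every $k$. The same bounds hold for approximating set packing on $n$ elements.

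## 1 Introduction

Agents who cooperate must agree on how to divide what they earn. A division is stable if no group could earn more by itself, and the stable divisions form the *core*. Conitzer and Sandholm [2003] proposed describing a game by listing only the coalitions that create synergy. Their main theorem is that nonemptiness of the core is NP-complete in this representation.

That theorem leaves open whether the difficulty is confined to borderline games. Firms that would not leave a consortium for a gain of one percent would leave for a hundredfold gain. A mediator might therefore be content to separate stable games from very unstable ones. We determine the cost of doing so when utility is transferable.

The closest earlier results concern set packing, the problem of computing what the grand coalition can earn. For sets of bounded size $k$, the best polynomial-time ratio is $(1/4+o(1))k$ unless NP $\subseteq$ BPP [Hajiaghayi and Mittal, 2026]. For unrestricted sets on $n$ elements, ratio $O(\sqrt n)$ is achievable [Halldórsson *et al.*, 2000; Halldórsson, 2000]. The hardness of clique makes ratio $n^{1/2-\varepsilon}$ NP-hard [Håstad, 1999; Zuckerman, 2007]. It also excludes ratio $\sqrt n/2^{(\log n)^{3/4+\varepsilon}}$ unless NP has randomized quasipolynomial algorithms [Khot and Ponnuswami, 2006]. Tradeoffs between time and ratio are known for independent set [Chalermsook *et al.*, 2013].

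We go beyond these results in two ways. First, we find the optimal running-time exponent for every ratio $n^a$ and every bound $2^{n^\mu}$ on the number of synergies. Second, we close the gap in the polynomial-time ratio to a constant factor. To our knowledge, both results are new for set packing as well.

Section 2 gives the definitions and hypotheses. Section 3 shows how to express constraints using few players. Section 4 proves the time lower bounds, and Section 5 gives matching algorithms. Section 6 treats factors just below $\sqrt n$.

## 2 Definitions from game theory and complexity

We use the representation of [Conitzer and Sandholm, 2003].

**Definition 1** *A* game *consists of a set $A$ of $n$ players and a list of $m$ nonempty coalitions, including all singletons, with nonnegative rational values. A* packing *is a family of disjoint listed coalitions. The value $v(B)$ of $B\subseteq A$ is the largest total value of a packing inside $B$.*

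We write $L$ for the input length, $u(B)=\sum_{i\in B}u_i$, and $[K]=\{1,\dots,K\}$.

**Definition 2** *For $\alpha\ge1$, the* $\alpha$-core *consists of the vectors $u\in\mathbb R^A$ with $u(A)\le v(A)$ and $\alpha\,u(B)\ge v(B)$ for all $B\subseteq A$. The* core *is the $1$-core.*

Let $\tau$ be the minimum of $u(A)$ over vectors that give each listed coalition at least its listed value. Linear programming computes $\tau$ in polynomial time. Summing over packings shows that $\tau\ge v(A)$, and that the $\alpha$-core is nonempty exactly when $\tau\le\alpha v(A)$. The $\sqrt n$-core is never empty [Bachrach *et al.*, 2009].

**Definition 3 ($\alpha$-GAP-CORE)** *The input is a game that has either a nonempty core or an empty $\alpha(n)$-core. The task is to decide which.*

The case $\alpha=1$ is the problem of Conitzer and Sandholm. (Without transferable utility, blocking depends only on the order of each player's utilities, so rescaling their reduction already gives any factor.)

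Our lower bounds are deterministic reductions. We express their consequences using two hypotheses.

**Hypothesis 1** *For no $\varepsilon>0$ can 3SAT with $N$ clauses be solved in time $O(2^{N^{1-\varepsilon}})$.*

**Hypothesis 2** *For some $k$ and $\varepsilon>0$, MAX-$k$-SAT with $N$ variables and any set of distinct clauses cannot be solved exactly in time $O(2^{\varepsilon N})$.*

The original Exponential Time Hypothesis has recently been reported false, and we do not use it. See [MIT Hardness Group *et al.*, 2026] for weak versions such as Hypothesis 1. Hypothesis 2 allows dense formulas, and we know of no refutation of it. It is used only in Theorem 3(a).

## 3 Representing constraints with few players

**Definition 4** *A* constraint system *has variables, called* words, *that range over $\mathbb F_2^b$. Each constraint reads some words and accepts certain assignments to them. The* degree *is the largest number of constraints reading one word. The* optimum *is the largest number of constraints that can be satisfied together.*

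**Definition 5** *Let $\Gamma$ be a vector space over $\mathbb F_2$ with $\Delta$ elements. A* $(\Delta,b)$-covering list *is a list of linear maps $\phi_1,\dots,\phi_s:\mathbb F_2^b\to\Gamma$ such that $\{\phi_1(y),\dots,\phi_s(y)\}=\Gamma$ for every $y\ne0$.*

Such lists give qualitatively independent partitions [Gargano *et al.*, 1993; Alon and Alweiss, 2020]. Their use in the next lemma follows earlier lower bounds for packing [Nisan, 2002; Lee *et al.*, 2025; Hajiaghayi and Mittal, 2026].

**Lemma 1** *Suppose we are given a system with $d$ constraints, $Z$ words of $b$ bits, and degree at most $\Delta$, with its accepted assignments listed. Suppose we are also given a $(\Delta,b)$-covering list of length $s$. In polynomial time we can build a game with $d+Z\Delta s$ players in which $v(A)$ is the optimum of the system. Apart from singletons of value $0$, it lists one coalition of value $1$ per accepted assignment. If the system is satisfiable, the core is nonempty.*

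**Proof**: Create a *captain* for each constraint, and a player $(z,j,\xi)$ for each word $z$, index $j\in[s]$, and $\xi\in\Gamma$. Give the constraints $c$ that read $z$ distinct tags $\xi_{z,c}\in\Gamma$. For each assignment $\sigma$ accepted by $c$, list the coalition consisting of the captain of $c$ and the players
$$(z,\ j,\ \phi_j(\sigma_z)+\xi_{z,c})\qquad(z\text{ read by }c,\ j\in[s]).$$

Coalitions of the same constraint share a captain. Coalitions of $(c,\sigma)$ and $(c',\sigma')$ with $c\ne c'$ meet exactly when
$$\phi_j(\sigma_z+\sigma'_z)=\xi_{z,c}+\xi_{z,c'}$$
for some $j$ and some common word $z$. The right side is nonzero, so this happens exactly when $\sigma$ and $\sigma'$ disagree on a common word. Hence $v(A)$ is the optimum. If the optimum is $d$, paying $1$ to every captain is in the core. ∎

We always apply the lemma to a system that is either satisfiable or has optimum less than $d/\alpha$. We first compute $\tau$. If $\tau<d$, the system is unsatisfiable. If $\tau\ge d$, the game has a nonempty core in the first case and an empty $\alpha$-core in the second. Thus one call to $\alpha$-GAP-CORE decides the system. Adding dummy players changes neither $\tau$ nor $v(A)$.

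We need two covering lists. The first is efficient for long words and uses the sphere argument of [Behrend, 1946]. Fotakis *et al.* [2026] also obtain qualitatively independent partitions from integer point sets, and we claim no priority for this lemma.

**Lemma 2** *For fixed $\eta>0$, any $b$, and any power of two $\Delta$, a $(\Delta,b)$-covering list of length $O(b+\Delta^{1+\eta})$ can be built in time polynomial in $\Delta$ and $b$.*

**Proof**: Fix $j\ge3$ with $j/(j-2)\le1+\eta$. Put $\ell=\lceil(j\Delta)^{1/(j-2)}\rceil$ and $h=\lceil b^{1/j}\rceil$. The points of $[\ell]^j$ have at most $j\ell^2$ different norms. So we can choose distinct points $p_\xi\in[\ell]^j$, for $\xi\in\Gamma$, all of the same norm.

Index the bits of $y$ by points of $[h]^j$, and set $y_x=0$ at all other points of $\mathbb Z^j$. For $z\in[h+\ell]^j$, define
$$\phi_z(y)=\sum_{\xi\in\Gamma}y_{z-p_\xi}\,\xi .$$
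There are $(h+\ell)^j=O(b+\Delta^{1+\eta})$ maps.

Given $y\ne0$ and $\xi$, choose $x$ in the support of $y$ maximizing $\langle x,p_\xi\rangle$, and let $z=x+p_\xi$. For $\xi'\ne\xi$ we have $\langle p_{\xi'},p_\xi\rangle<\langle p_\xi,p_\xi\rangle$. Hence $\langle z-p_{\xi'},p_\xi\rangle>\langle x,p_\xi\rangle$, and so $y_{z-p_{\xi'}}=0$. Therefore $\phi_z(y)=\xi$. ∎

The second list has length within a constant factor of $\Delta$. Hajiaghayi and Mittal [2026] give lists of about this length, but for shorter words than we need.

**Lemma 3** *Let $r\ge1$, let $Q\ge2^r$ be a power of two, and let $\Delta=Q^{r+1}$. A $(\Delta,2^r)$-covering list of length at most $3\Delta$ can be built in time polynomial in $\Delta$.*

**Proof**: Take $\Gamma=\mathbb F_Q^{r+1}$. To cover the targets $\xi$ with first coordinate zero, include $y\mapsto y_i\xi$ for each such $\xi$ and each bit $i$. This uses $2^rQ^r\le\Delta$ maps.

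For the other targets, regard $y$ as the coefficient vector of a multilinear polynomial $f\in\mathbb F_Q[X_1,\dots,X_r]$. Include one map for each $S\subseteq[r]$, each choice of $p_i\in\mathbb F_Q$ for $i\notin S$, and each nonzero $c\in\mathbb F_Q$. The map first substitutes $X_i=p_i$ for $i\notin S$. In the result, let $\kappa$ be the coefficient of $\prod_{l\in S}X_l$. For $i\in S$, let $\kappa_i$ be the coefficient of $\prod_{l\in S\setminus\{i\}}X_l$, and for $i\notin S$, let $\kappa_i=\kappa p_i$. The map outputs $c(\kappa,\kappa_1,\dots,\kappa_r)$. These maps are linear, and their number is $(Q-1)(Q+1)^r\le e^{r/Q}\Delta\le2\Delta$.

Now let $f\ne0$, and consider a target $\xi_0(1,p_1,\dots,p_r)$ with $\xi_0\ne0$. Expand $f$ in the basis $\prod_{i\in S}(X_i+p_i)$. Choose an inclusion-minimal $S$ whose coefficient $\kappa$ is nonzero. Substituting outside $S$ leaves exactly $\kappa\prod_{i\in S}(X_i+p_i)$. Thus $\kappa_i=\kappa p_i$ for all $i$, and $c=\xi_0/\kappa$ gives the target. ∎

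## 4 Distinguishing stable games from very unstable ones is hard

We start from the quasilinear PCP theorem [Dinur, 2007], with the occurrence reduction of [Papadimitriou and Yannakakis, 1991]. In polynomial time, it turns a 3CNF formula with $N$ clauses into one with $M$ clauses, where $N\le M\le N(\log N)^{O(1)}$ and each variable occurs $O(1)$ times. Satisfiability is preserved. If the original formula is unsatisfiable, every assignment violates at least $\rho M$ of the new clauses, for an absolute constant $\rho>0$.

Lemma 2 charges only $O(\Delta)$ players per bit, provided that the bits come in long words. We create long words by routing, a familiar device in PCP constructions (see, for example, [Bafna *et al.*, 2025]).

**Lemma 4** *Let $g=2^j$ with $2\le g\le M$. The new formula can be turned into a system with $g$ words of $O(jM/g)$ bits and $g$ polynomial-time checkable constraints, called* tests. *Each test reads $j+1$ words, and the degree is $j+1$. If the formula is satisfiable, so is the system. Otherwise every assignment fails at least $\gamma g$ tests, where $\gamma=\Omega(1/j)$.*

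**Proof**: Distribute the variables and the clauses evenly over the vertices of the $j$-dimensional cube. For each occurrence of a variable in a clause, send a packet from the variable to the clause. Each vertex sends and receives at most $h=O(M/g)$ packets. By König's edge-coloring theorem, the packets split into $h$ partial permutations. Any permutation of the cube can be routed efficiently in $2j$ steps, where a packet stays put or crosses one edge in each step, and no two packets occupy a vertex at the same time [Beneš, 1965]. So each vertex receives at most $(2j+1)h$ visits.

The word at a vertex has one bit for each variable there and one for each visit. The test checks that each visit's bit equals the preceding bit of that packet, or the variable's bit at the start of the route. It also checks that the arriving bits satisfy the clauses at the vertex.

A satisfying assignment of the formula extends to one that passes all tests. Conversely, every clause violated by the variable bits has a packet that visits a vertex with a failed test. In the unsatisfiable case, at least $\rho M/((2j+1)h)$ tests therefore fail. ∎

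For games with polynomially many synergies, we also use the linear-degree extractors of [Zuckerman, 2007], in the following form. Fix $0<\kappa<\delta<1$. If $d$ is a large power of two and $M\le d^\kappa$, we can list in polynomial time $d$ tuples, each of $O(\log d)$ elements of $[M]$, such that any $d^\delta$ tuples together contain more than $(1-\rho/2)M$ elements. (A tuple consists of the extractor's outputs on all seeds, reduced modulo $M$.)

Part (a) below is our first main result. Part (b) completes the range, by the standard method for independent set [Zuckerman, 2007; Chalermsook *et al.*, 2013].

**Theorem 1** *Fix rationals $0\le a<1/2$ and $\mu,\varepsilon>0$, and let $\theta=\min\{1-a,\,1-2a+\mu\}$. The following hold even when all listed values are $0$ or $1$.*

*(a) Under Hypothesis 1, $n^a$-GAP-CORE on games with $m\le2^{n^\mu}$ cannot be solved in time $2^{n^{\theta-\varepsilon}}L^{O(1)}$.*

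*(b) For some constant $C$, $n^a$-GAP-CORE on games with $m\le n^C$ is NP-hard. Under Hypothesis 1, it cannot be solved in time $2^{n^{1-2a-\varepsilon}}L^{O(1)}$.*

**Proof**: We write $\tilde O$ to hide powers of $\log n$. Fix a rational $\eta>0$ with $6\eta<\min\{\varepsilon,\mu,1-2a\}$, and take a formula with $N$ clauses, where $N$ is large.

*(a)* Put $\beta=\min\{\mu,a+2\eta\}$, so that $\beta\ge2\eta$ and $1-2a+\beta\ge\theta$. Choose an integer $n$ and a power of two $g$ with
$$N=\Theta(n^{1-2a+\beta-3\eta}),\qquad g=\Theta(n^{1-2a-2\eta}).$$
Lemma 4 gives $g$ tests on words of $b=\tilde O(n^{\beta-\eta})$ bits.

Let $d=\lceil2n^a\rceil(g+1)$ and $\ell=\lceil(2/\gamma)\ln d\rceil$. Call a set of tests *small* if it has at most $(1-\gamma/2)g$ members. A random $\ell$-tuple of tests lies inside a given small set with probability at most $1/d$. Choose $d$ tuples one at a time, each time minimizing
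$$\Phi=\sum_{T\text{ small}}2^{\text{number of chosen tuples inside }T}.$$
By averaging, each step multiplies $\Phi$ by at most $1+1/d$. So at the end $\Phi\le e\,2^g$, and each small set contains at most $g+1$ tuples. This takes time $2^{\tilde O(g)}$.

Call a test *popular* if it occurs in more than $2d\ell/(\gamma g)$ tuples. At most $\gamma g/2$ tests are popular. For each tuple, form one constraint, the conjunction of its tests that are not popular. The resulting system has degree at most a power of two $\Delta=\tilde O(n^a)$, and each constraint reads $\tilde O(b)$ bits.

If the formula is satisfiable, then so is the system. If it is not, then under any assignment the tests that are passed or popular form a small set. The optimum is then at most $g+1<d/n^a$.

By Lemmas 1 and 2, the game has
$$d+O\big(g\Delta(b+\Delta^{1+\eta})\big)=\tilde O\big(n^{1-2a-2\eta}\cdot n^a\cdot n^{a+\eta}\big)=\tilde O(n^{1-\eta})$$
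players. Add dummies to reach exactly $n$. The list has $2^{\tilde O(b)}\le2^{n^\mu}$ entries.

Each of $g$, $b$, and $n^{\theta-\varepsilon}$ is $\tilde O(N/n^\eta)$. Building the game and running the supposed algorithm would therefore decide the formula in time $2^{N^{1-\Omega(1)}}$, contrary to Hypothesis 1.

*(b)* Choose $n$ and a power of two $d$ with
$$N=\Theta(n^{1-2a-5\eta}),\qquad d=\Theta(n^{1-a-3\eta}),$$
and put $\delta=(1-2a-4\eta)/(1-a-3\eta)$. Use the $M$ clauses as tests, the variables as one-bit words, and Zuckerman's tuples, of length $\ell=O(\log n)$. Call a clause popular if it occurs in more than $2d\ell/(\rho M)$ tuples, and form constraints as before.

If the formula is satisfiable, so is the system. Otherwise at most $(1-\rho/2)M$ clauses are satisfied or popular, so the optimum is less than $d^\delta<d/n^a$.

The degree is at most a power of two $\Delta=\tilde O(n^{a+2\eta})$. The $\Delta$ maps $y\mapsto y\xi$ form a covering list for one-bit words. So the game has $d+O(M\Delta^2)=\tilde O(n^{1-\eta})$ players, which we pad to $n$. Each constraint reads $O(\log n)$ bits, so the reduction takes polynomial time. The time bound follows because $n^{1-2a-\varepsilon}=O(N/n^\eta)$.

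For a many-one reduction, output a fixed negative instance whenever $\tau<d$. The lines of a projective plane of sufficiently large order $p$, each with value $1$, give one: there $v(A)=1$ and $\tau>p>(p^2+p+1)^a$. ∎

## 5 Searching for a small packing matches these bounds

The algorithms use known techniques. The first combines partitioning [Halldórsson, 2000] with color coding [Alon *et al.*, 1995]. The second combines greedy and exhaustive search, as in [Mu'alem and Nisan, 2008].

**Theorem 2** *$\alpha$-GAP-CORE can be solved in time $2^{O(n/\alpha)}L^{O(1)}$, and also in time $m^{\lceil4n/\alpha^2\rceil}L^{O(1)}$. In particular, both exponents in Theorem 1 are optimal, and the problem is polynomial when $\alpha=\Omega(\sqrt n)$.*

**Proof**: It suffices to find a packing of value $w\ge v(A)/\alpha$. A nonempty core then gives $\tau\le\alpha w$, and an empty $\alpha$-core gives $\tau>\alpha w$.

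For the first bound, let $k=\lfloor\alpha\rfloor$ and divide an optimal packing into groups. A coalition with more than $n/k$ players is a group by itself. The remaining coalitions are added to a group until it has more than $n/k$ players, and then a new group is started. There are at most $k$ groups. So value $v(A)/k$ is reached by a single coalition or by a packing on at most $h=\lceil2n/k\rceil$ players.

We can construct $2^{O(h)}n^{O(1)}$ colorings of $A$ with $h$ colors such that every set of at most $h$ players receives distinct colors under one of them [Alon *et al.*, 1995]. For each coloring, dynamic programming over sets of colors finds the best family of listed coalitions with disjoint color sets. Every such family is a packing, and the best one found has value at least $v(A)/k$.

For the second bound, try all packings of at most $\lceil4n/\alpha^2\rceil$ coalitions. This is exact if $\alpha\le2$. Otherwise, also pack the coalitions of size at most $\alpha/2$ greedily, in order of decreasing value. Each greedy choice meets at most $\alpha/2$ members of an optimal packing. So the greedy packing earns at least a $2/\alpha$ fraction of the value of the members of size at most $\alpha/2$. There are fewer than $2n/\alpha$ larger members, so the exhaustive search earns at least a $2/\alpha$ fraction of their value. One of these two parts is worth at least $v(A)/2$. ∎

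## 6 Factors just below $\sqrt n$ remain hard

The reductions of Section 4 lose factors that grow with $n$. To reach the threshold, we need a reduction that loses only a constant. We construct a very large number of short *views* of a solution, such that a bounded number of compatible views already proves that a solution exists.

Chalermsook *et al.* [2017] obtain views of this kind from a hypothesis that has a gap built in, whereas we start from an exact problem. We borrow expander parity checks [Sipser and Spielman, 1996], the row and column checks of verifiable secret sharing [Ben-Or *et al.*, 1988], and the guessing of partial sums [Williams, 2005].

**Lemma 5** *For every $D\ge1$ there is a constant $c\ge1$ with the following property. Let $g\ge2$, let $K\ge g^c$ be a multiple of $g$, and let $q\le2^{\sqrt K}$. In time $2^{O(K\log K)}$ we can find $t\le g^c$ and nonnegative integer $(2K/g)\times K$ matrices $E_1,\dots,E_q$ with column sums at most $5$, such that for $1\le j\le D$, no nonzero tensor in $(\mathbb R^K)^{\otimes j}$ is annihilated by $E_x^{\otimes j}$ for $t$ different indices $x$.*

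**Proof**: Let $\delta=1/(3000g^2)$. We first find a $(K/g)\times K$ matrix $H$ whose nonzero kernel vectors all have more than $\delta K$ nonzero entries. Each column throws four balls independently into random rows, and the entries of $H$ count the balls.

Fix $s\le\delta K$ columns. If none of their $4s$ balls is alone in its row among these balls, then at least $2s$ of them landed in a row occupied by an earlier one. The probability that this happens for some $s$ columns is at most
$$(eK/s)^s\,2^{4s}\,(4sg/K)^{2s}=(256e\,g^2s/K)^s\le4^{-s}.$$
These bounds sum to less than $1$. So exhaustive search finds an $H$ in which every nonempty set of at most $\delta K$ columns has a lone ball. No such set can be the support of a kernel vector.

Next let $\lambda=\delta^D/(4D)$. We choose sets $S_1,\dots,S_q\subseteq[K]$ with pairwise intersections of size at most $(1+\lambda)K/g^2$. Each takes one element from each of $K/g$ fixed blocks of size $g$. By the Chernoff bound, a random such set meets a given one too heavily with probability at most $\exp(-\lambda^2K/(3g^2))$. For large enough $c$, this is at most $e^{-\sqrt K}<1/q$, so the sets can be chosen greedily.

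Put $t=\lceil g^D/\lambda\rceil$, which is at most $g^c$ for large enough $c$. Fix any $t$ indices. Let $f$ count how many of their sets $S_x^D$ contain a uniformly random point of $[K]^D$. Then
$$\Pr[f>0]\ \ge\ \frac{(\mathbb Ef)^2}{\mathbb Ef^2}\ \ge\ \frac1{g^D/t+(1+\lambda)^D}\ >\ 1-\delta^D .$$
By projection, for every $i\le D$, their sets $S_x^i$ cover more than a $1-\delta^D$ fraction of $[K]^i$.

Let $E_x$ consist of $H$ together with the rows of the identity matrix indexed by $S_x$. Given a nonzero tensor $T$ of order $j$, apply $H$ along a maximal set of its axes for which the result is nonzero. If this set contains every axis, then $E_x^{\otimes j}T\ne0$ for all $x$.

Otherwise, fix the indices on those axes so as to leave a nonzero tensor $T'$ on the remaining $i$ axes. By maximality, $H$ annihilates $T'$ along each of its axes. Every nonzero axis-parallel line of $T'$ therefore has more than $\delta K$ nonzero entries. By induction on $i$, the support of $T'$ has at least $(\delta K)^i$ points. So it meets $S_x^i$ for one of our $t$ indices, and this gives a nonzero entry of $E_x^{\otimes j}T$. ∎

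We can now prove our second main result.

**Theorem 3** *The following hold even for games with listed values $0$ and $1$ and with $m\le2^{(\log n)^{O(1)}}$.*

*(a) Under Hypothesis 2, $\alpha$-GAP-CORE has no polynomial-time algorithm for any $\alpha=o(\sqrt n)$.*

*(b) Under Hypothesis 1, it has none for $\alpha=\sqrt n/(\log n)^\varepsilon$, for any $\varepsilon>0$.*

**Proof**: Take a MAX-$k$-SAT instance with $k\ge2$ and $N$ variables, where $N$ is large. It suffices to decide, for each of $O(N^k)$ targets $w$, whether some assignment satisfies exactly $w$ clauses. On Boolean inputs, the number of satisfied clauses is an integer polynomial $\mathrm{sat}$ of degree at most $k$. The desired assignments are exactly the *real* zeros of
$$P(y)=(\mathrm{sat}(y)-w)^2+\sum_i(y_i^2-y_i)^2 .$$
This polynomial has degree at most $D=2k$. The absolute values of its coefficients have sum $U=N^{O(1)}$.

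*Parameters.* Let $g\ge2$ be an integer with $g^c\le N^{1/(5D)}$, to be chosen at the end. Let $K$ be the least multiple of $g$ that is at least $N^{1/(5D)}$. Put $r=\lceil2\log_2N\rceil$, let $Q$ be the largest power of two with $Q^{r+1}\le2^{\sqrt K}$, and let $q=Q^{r+1}/2$. Then $Q\ge2^r$ and $\log q=\Theta(\sqrt K)$. Take $t$ and $E_1,\dots,E_q$ from Lemma 5.

Add fewer than $K^2$ unused variables, and arrange the variables as a $K\times K$ matrix $X$ whose entries are vectors of a common length. Write $X_i$ for its $i$th row. Sorting monomials by the rows of their factors gives
$$P(X)=P(0)+\sum_{j=1}^D\ \sum_{I=(i_1,\dots,i_j)\in[K]^j}P_I(X_{i_1},\dots,X_{i_j}),$$
where each $P_I$ is a multilinear form with integer coefficients. For a matrix $R$ with rows of the same shape, let $P_I[R]$ be the tensor of the values of $P_I$ on all $j$-tuples of rows of $R$. By multilinearity,
$$P_I[E_xX]=E_x^{\otimes j}P_I[X].\tag{1}$$

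*Views.* A *view at $x\in[q]$* is a triple $(R,C,V)$, intended to be $R=E_xX$, $C=XE_x^{\mathsf T}$, and $V_I=P_I[X]$ for all $I$. The scalars in row $i$ of $R$ and in column $i$ of $C$ are integers between $0$ and the $i$th row sum of $E_x$. The entries of the table $V$ are integers in $[-U,U]$. We require
$$P(0)+\sum_IV_I(I)=0,\qquad E_x^{\otimes j}V_I=P_I[R]\ \text{ for all }I,\qquad RE_x^{\mathsf T}=E_xC.\tag{2}$$

The row sums of $E_x$ average at most $5g/2$. By the inequality of arithmetic and geometric means, there are at most $(3g)^{2(N+K^2)/g}$ choices for $R$, and likewise for $C$. The table has $O(K^{2D}\log N)=o(N/g)$ bits. So all views can be listed in time $2^{O(N\log g/g)}$.

Views at distinct $x$ and $y$ are *compatible* if they have the same table and satisfy $R_xE_y^{\mathsf T}=E_xC_y$ and $R_yE_x^{\mathsf T}=E_yC_x$.

First suppose $P$ has a zero. Its intended views satisfy (2) and are pairwise compatible.

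Now suppose there are pairwise compatible views at $t$ different indices. Stack their matrices $E_x$ into $E$ and their $R_x$ into $R$, and place their $C_x$ side by side in $C$. Compatibility and (2) give $RE^{\mathsf T}=EC$. By Lemma 5 with $j=1$, $E$ has a left inverse $F$. For the real matrix $X=CF^{\mathsf T}$, we get
$$R=RE^{\mathsf T}F^{\mathsf T}=EX .$$
By (1) and (2), all $t$ maps $E_x^{\otimes j}$ annihilate $V_I-P_I[X]$. Lemma 5 gives $V_I=P_I[X]$ for every $I$. The first equation of (2) now says that $P(X)=0$.

*The game.* Create a word for each ordered pair $(x,y)$ of distinct indices. A view at $x$ prescribes the value $(V,R_xE_y^{\mathsf T})$ for this word, and a view at $y$ prescribes $(V,E_xC_y)$. These values fit in $O(N\log N)\le2^r$ bits.

Create a constraint for each unordered pair $\{x,y\}$. It reads all words that have $x$ or $y$ as an index. It accepts when some view at $x$ and some view at $y$ have all their prescriptions met. There are $d=\binom q2$ constraints, and the degree is at most $\Delta=2q=Q^{r+1}$. Using pairs makes each word shared by many constraints, which is what lets us apply Lemma 3.

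If $P$ has a zero, the system is satisfiable. Any $t^2$ constraints involve at least $t$ indices, and if they are satisfied together, they supply pairwise compatible views at those indices. So if $P$ has no zero, the optimum is less than $t^2$.

By Lemmas 1 and 3, the number of players satisfies
$$d\le n\le d+q^2\cdot\Delta\cdot3\Delta\le13q^4 .$$
Hence $d/t^2\ge\sqrt n/(11t^2)$. Also $\log n=\Theta(N^{1/(10D)})$, so $m\le2^{O(N)}\le2^{(\log n)^{O(1)}}$.

Thus, whenever $\alpha(n)\le\sqrt n/(11g^{2c})$, a polynomial-time algorithm for $\alpha$-GAP-CORE solves our instance in time $2^{O(N\log g/g)}$. The constant in this exponent does not depend on $g$.

For (a), any constant $g$ meets the condition once $N$ is large. A large enough $g$ contradicts Hypothesis 2.

For (b), take $k=3$ and $g=\lceil N^\eta\rceil$. For small enough $\eta>0$, we have $g^c\le N^{1/(5D)}$ and $11g^{2c}\le(\log n)^\varepsilon$. Then MAX-3-SAT, and hence 3SAT, is solved in time $O(2^{N^{1-\eta/2}})$, contrary to Hypothesis 1. ∎

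Every reduction above separates $v(A)=d$ from $v(A)<d/\alpha$, and the algorithms of Theorem 2 find approximate packings. So all three theorems also apply to approximating set packing within a factor $\alpha$. The lower bounds need only unit weights.

## 7 Conclusions and future research

Nonemptiness of the core remains hard when the alternative is almost the greatest instability that a game can have. Under Hypothesis 1, unrestricted games with $\alpha=n^a$ take time $2^{n^{1-a\pm o(1)}}L^{O(1)}$ for every $a<1/2$. The time then drops to polynomial at $a=1/2$. Under Hypothesis 2, polynomial time begins exactly at $\alpha=\Theta(\sqrt n)$.

We have not derived Theorem 3(a) from FPT $\ne$ W[1], which would be the weakest possible assumption. To see that it is necessary, suppose FPT $=$ W[1], and let $t$ grow slowly enough with $n$. For every $j\le t$ and every threshold, we could then find in polynomial time $j$ disjoint listed coalitions, each worth at least that threshold, if they exist. This approximates the best packing of at most $t$ coalitions within a factor $1+\ln t$. The second algorithm of Theorem 2 would then handle $\alpha=O(\sqrt{n/t}\,\log t)=o(\sqrt n)$.

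A second question is whether Theorem 3 holds with polynomially many synergies. Our games have quasipolynomially many.

## References

[Alon and Alweiss, 2020] N. Alon and R. Alweiss. On the product dimension of clique factors. *European J. of Combinatorics*, 86, 2020.

[Alon *et al.*, 1995] N. Alon, R. Yuster, and U. Zwick. Color-coding. *J. of the ACM*, 42(4), 1995.

[Bachrach *et al.*, 2009] Y. Bachrach, E. Elkind, R. Meir, D. Pasechnik, M. Zuckerman, J. Rothe, and J. Rosenschein. The cost of stability in coalitional games. SAGT 2009.

[Bafna *et al.*, 2025] M. Bafna, Karthik C. S., and D. Minzer. Near optimal constant inapproximability under ETH for fundamental problems in parameterized complexity. STOC 2025.

[Behrend, 1946] F. Behrend. On sets of integers which contain no three terms in arithmetical progression. *PNAS*, 32, 1946.

[Beneš, 1965] V. Beneš. *Mathematical Theory of Connecting Networks and Telephone Traffic*. Academic Press, 1965.

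[Ben-Or *et al.*, 1988] M. Ben-Or, S. Goldwasser, and A. Wigderson. Completeness theorems for non-cryptographic fault-tolerant distributed computation. STOC 1988.

[Chalermsook *et al.*, 2013] P. Chalermsook, B. Laekhanukit, and D. Nanongkai. Independent set, induced matching, and pricing: Connections and tight (subexponential time) approximation hardnesses. FOCS 2013.

[Chalermsook *et al.*, 2017] P. Chalermsook, M. Cygan, G. Kortsarz, B. Laekhanukit, P. Manurangsi, D. Nanongkai, and L. Trevisan. From Gap-ETH to FPT-inapproximability: Clique, dominating set, and more. FOCS 2017.

[Conitzer and Sandholm, 2003] V. Conitzer and T. Sandholm. Complexity of determining nonemptiness of the core. arXiv:cs/0307016, 2003.

[Dinur, 2007] I. Dinur. The PCP theorem by gap amplification. *J. of the ACM*, 54(3), 2007.

[Fotakis *et al.*, 2026] D. Fotakis, C. Platanos, and T. Tolias. A nearly tight lower bound for matroid intersection prophet inequalities. arXiv:2609.20696, 2026.

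[Gargano *et al.*, 1993] L. Gargano, J. Körner, and U. Vaccaro. Sperner capacities. *Graphs and Combinatorics*, 9, 1993.

[Hajiaghayi and Mittal, 2026] M. Hajiaghayi and D. Mittal. Settling the approximability of $k$-set packing, $k$-dimensional matching, and $k$-matroid intersection. arXiv:2612.07662, 2026.

[Halldórsson, 2000] M. Halldórsson. Approximations of weighted independent set and hereditary subset problems. *J. of Graph Algorithms and Applications*, 4(1), 2000.

[Halldórsson *et al.*, 2000] M. Halldórsson, J. Kratochvíl, and J. A. Telle. Independent sets with domination constraints. *Discrete Applied Mathematics*, 99, 2000.

[Håstad, 1999] J. Håstad. Clique is hard to approximate within $n^{1-\varepsilon}$. *Acta Mathematica*, 182, 1999.

[Khot and Ponnuswami, 2006] S. Khot and A. Ponnuswami. Better inapproximability results for MaxClique, chromatic number and Min-3Lin-Deletion. ICALP 2006.

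[Lee *et al.*, 2025] E. Lee, O. Svensson, and T. Thiery. Asymptotically optimal hardness for $k$-set packing and $k$-matroid intersection. STOC 2025.

[MIT Hardness Group *et al.*, 2026] MIT Hardness Group, J. Brunner, E. Demaine, F. Frei, T. Gomez, M. Hecher, J. Li, and J. Lynch. ETH is dead, long live SH. arXiv:2611.02650, 2026.

[Mu'alem and Nisan, 2008] A. Mu'alem and N. Nisan. Truthful approximation mechanisms for restricted combinatorial auctions. *Games and Economic Behavior*, 64, 2008.

[Nisan, 2002] N. Nisan. The communication complexity of approximate set packing and covering. ICALP 2002.

[Papadimitriou and Yannakakis, 1991] C. Papadimitriou and M. Yannakakis. Optimization, approximation, and complexity classes. *J. of Computer and System Sciences*, 43, 1991.

[Sipser and Spielman, 1996] M. Sipser and D. Spielman. Expander codes. *IEEE Transactions on Information Theory*, 42, 1996.

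[Williams, 2005] R. Williams. A new algorithm for optimal 2-constraint satisfaction and its implications. *Theoretical Computer Science*, 348, 2005.

[Zuckerman, 2007] D. Zuckerman. Linear degree extractors and the inapproximability of Max Clique and Chromatic Number. *Theory of Computing*, 3, 2007.
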